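\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\calE}{\mathcal E}
\newcommand{\calT}{\mathcal T}
\newcommand{\calJ}{\mathcal J}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal gradient integrability near boundary]{Optimal gradient integrability near boundary for bounded solutions of the Stokes and Navier-Stokes equations}
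\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how singular the gradient of a bounded solution of the Stokes or Navier-Stokes equations can be near a no-slip boundary when nothing is assumed on the pressure. The answer is the Lorentz space $L^{1,2}$. In one direction, we construct continuous solutions of finite kinetic energy, driven by a localized flux, whose gradients dominate any prescribed function of $L^{1,2}$ in the sense of rearrangements. In particular the gradient need not be integrable, which answers a question of Chang and Kang. In the other direction, we prove a pressure-free Caccioppoli inequality weighted by the distance to the boundary, which places the gradient of every bounded solution in $L^{1,2}$. Both results hold for flat and curved boundaries in every dimension $n\ge2$.

\smallskip
\noindent 2020 {\em Mathematics Subject Classification.} Primary 35Q30, secondary 35B65.

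\noindent {\em Keywords and phrases:} Stokes equations, Navier-Stokes equations, boundary regularity, Caccioppoli inequality, Lorentz spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $\Om$ be the half-space $\R^n_+$ or a bounded domain in $\R^n$ with $C^\infty$ boundary. We study the system
\begin{equation}\label{eq}
u_t-\De u+\kappa\dv(u\otimes u)+\na\pi=0,\qquad \dv u=0,
\end{equation}
that is, the Stokes equations if $\kappa=0$ and the Navier-Stokes equations if $\kappa=1$. For $x_0\in\pa\Om$ put
\[
B_r=\{|x-x_0|<r\},\qquad B_r^+=B_r\cap\Om,\qquad Q_r^+=B_r^+\times(1-r^2,1).
\]
The local problem consists of \eqref{eq} in $Q_R^+$ and the no-slip condition
\begin{equation}\label{noslip}
u=0\quad\text{on }(B_R\cap\pa\Om)\times(1-R^2,1).
\end{equation}
Nothing is prescribed on the rest of the boundary of $Q_R^+$. Throughout, $0<r<R\le1$, and for bounded $\Om$ the radius $R$ is small enough that the boundary is a graph (see Section \ref{sec-pre}). We write $d(x)$ for the distance from $x$ to $\pa\Om$ and $\nu$ for the inner unit normal.

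If the velocity and the pressure of a Stokes flow both belong to $L^p$, $1<p<\infty$, then so do $\na u$ and $\na^2u$, up to the boundary; see Seregin \cite{Ser} and Chen, Liang and Tsai \cite{CLT2}. Without information on the pressure this smoothing is lost. Kang \cite{Kang} found a bounded weak solution whose normal derivative is unbounded, and Seregin and \v Sver\'ak \cite{SS} found a shear flow with unbounded gradient. Navier-Stokes flows of finite energy with this behavior were constructed in \cite{KLLT}. Chang and Kang \cite{CKca} showed that the Caccioppoli inequality
\begin{equation}\label{cacc}
\|\na u\|_{L^2(Q_r^+)}\le c\|u\|_{L^2(Q_R^+)}
\end{equation}
is false for the Stokes equations, although its interior version is true \cite{Jin,Wolf}.

In \cite{CK}, Chang and Kang asked how singular $\na u$ can be if $u$ is bounded. For $\Om=\R^n_+$ and each $1<p<\infty$ they constructed a solution with
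\begin{equation}\label{CKthm}
u\in L^\infty(Q_1^+),\qquad \na u\notin L^p(Q^+_{1/2})
\end{equation}
\cite[Theorem 1.1]{CK}, and they left the case $p=1$ open \cite[Remark 1.3]{CK}. Later papers treat singularities caused by a force \cite{CKforce}, unbounded velocities \cite{CKvel}, singular second derivatives \cite{KM}, and a shear flow proof of \eqref{CKthm} \cite[Remark 6.2]{CLT1}. To our knowledge \eqref{CKthm} has remained the strongest result for bounded solutions (compare the accounts in \cite{CLT2,KM2}), and no matching positive result has been available.

We give a complete answer in terms of rearrangements. For a measurable function $f$ on a set $E$ let
\[
f_E^*(s)=\inf\big\{\lambda\ge0:\ |\{|f|>\lambda\}\cap E|\le s\big\},\qquad
\|f\|_{L^{1,2}(E)}^2=\int_0^\infty s\,f_E^*(s)^2\,ds .
\]
The Lorentz space $L^{1,2}$ lies strictly between $L^1$ and weak $L^1$. Our first theorem says that every singularity permitted by $L^{1,2}$ is exceeded by some bounded solution.

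\begin{theo}\label{thm-ex}
Let $\kappa\in\{0,1\}$, $1\le T<\infty$ and $\ep>0$. Let $\psi\in C_c^\infty(\pa\Om)$ satisfy $\psi\not\equiv0$ and $\int_{\pa\Om}\psi=0$. Let $\omega:(0,1)\to(0,\infty)$ be nonincreasing with
\begin{equation}\label{omega}
\int_0^1s\,\omega(s)^2\,ds<\infty .
\end{equation}
Then there are $g\in C([0,T])$ and a distributional solution
$u\in C(\overline\Om\times[0,T])\cap C([0,T];L^2(\Om))$ of \eqref{eq} in $\Om\times(0,T)$ with the following properties.
\begin{itemize}
\item[(1)] $|u|\le\ep$, $u|_{t=0}=0$, and $u=g(t)\psi\nu$ on $\pa\Om$. Moreover, $u$ is a very weak solution of \eqref{eq}-\eqref{noslip} in $Q_R^+$ whenever $B_R\cap\supp\psi=\emptyset$.
\item[(2)] Let $E=B\cap\Om$, where $B$ is any ball centered on $\pa\Om\setminus\supp\psi$. Then, for almost every $t\in(0,T)$ and for every nonempty open interval $I\subset(0,T)$,
\begin{equation}\label{blow}
\lim_{s\to0}\frac{(\na u(\cdot,t))^*_E(s)}{\omega(s)}=\infty,\qquad
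\lim_{s\to0}\frac{(\na u)^*_{E\times I}(s)}{\omega(s)}=\infty .
\end{equation}
\end{itemize}
\end{theo}

\begin{rem}
The choice $\omega(s)=1/(s\log(e/s))$ gives $\int_E|\na u(x,t)|\,dx=\infty$ for almost every $t$ and all such $E$. Thus \eqref{CKthm} holds for $p=1$, with a continuous solution whose gradient fails to be integrable near every boundary point outside the support of the flux.
\end{rem}

Our second theorem shows that \eqref{omega} cannot be weakened. It also identifies what survives of \eqref{cacc}: tangential derivatives obey the interior estimate, and the normal derivative obeys it after multiplication by $d^{1/2}$. We state it for the system
\begin{equation}\label{eqF}
u_t-\De u+\na\pi=-\dv F,\qquad\dv u=0,
\end{equation}
which becomes \eqref{eq} when $F=\kappa\,u\otimes u$. Very weak solutions are specified in Definition \ref{def}.

\begin{theo}\label{thm-est}
Let $u$ be a very weak solution of \eqref{eqF} and \eqref{noslip} in $Q_R^+$.
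\begin{itemize}
\item[(1)] Let $1<p<\infty$ and let $X$ be a smooth vector field on $\overline{B_R}$ that is tangent to $\pa\Om$. If $u,F\in L^p(Q_R^+)$, then
\begin{equation}\label{tang}
\|X\cdot\na u\|_{L^p(Q_r^+)}\le c\big(\|u\|_{L^p(Q_R^+)}+\|F\|_{L^p(Q_R^+)}\big).
\end{equation}
\item[(2)] If $u,F\in L^2(Q_R^+)$, then
\begin{equation}\label{wcacc}
\int_{Q_r^+}d(x)\,|\na u|^2\,dxdt\le c\int_{Q_R^+}\big(|u|^2+|F|^2\big)\,dxdt .
\end{equation}
The same bound holds for $\|\na u\|^2_{L^{1,2}(Q_r^+)}$ and for $\int_{1-r^2}^1\|\na u(\cdot,t)\|^2_{L^{1,2}(B_r^+)}dt$.
\end{itemize}
The constants are independent of $u$ and $F$.
\end{theo}

Together the two theorems give exact criteria.

\begin{coro}\label{cor}
Fix $\kappa\in\{0,1\}$, and let $\mathcal U$ be the set of bounded very weak solutions of \eqref{eq}-\eqref{noslip} in $Q_R^+$.
\begin{itemize}
\item[(1)] Let $\Theta:[0,\infty)\to[0,\infty)$ be nondecreasing. Then $\Theta(|\na u|)\in L^1(Q_r^+)$ for all $u\in\mathcal U$ if and only if
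\[
\int_1^\infty\frac{\Theta(\lambda)^2}{\lambda^3}\,d\lambda<\infty .
\]
\item[(2)] Let $1\le p<\infty$ and $\alpha\ge0$. Then $d^\alpha|\na u|^p\in L^1(Q_r^+)$ for all $u\in\mathcal U$ if and only if either $\alpha>p-1$, or $\alpha=p-1$ and $p\ge2$.
\end{itemize}
\end{coro}

\begin{rem}
For instance, $|\na u|/\log^\beta(e+|\na u|)$ is integrable for all bounded solutions exactly when $\beta>\frac12$. The result \eqref{CKthm} of Chang and Kang is the case $\alpha=0$, $p>1$ of part (2). The case $p=2$ shows that the power of $d$ in \eqref{wcacc} is optimal.
\end{rem}

\begin{rem}
Several ideas come from earlier work. That a distant flux creates a one-dimensional heat layer along the wall is the mechanism of \cite{Kang,KLLT,CK}, and the layer itself is the shear flow of \cite{SS}. We use explicit boundary layer correctors in place of the Poisson kernel, which allows curved boundaries. Our time profile is built from the products that Salem and Zygmund \cite{SZ} used to prescribe lacunary Fourier coefficients of continuous functions. The failure of integrability is a parabolic relative of the examples of Mergelyan and Rudin of bounded analytic functions with non-integrable derivative; see \cite{Rud}. In Theorem \ref{thm-est}, adding the gradient of a time-integrated pressure to $u$ follows Wolf \cite{Wolf}, and the last step is the classical Littlewood-Paley computation. For related square function estimates for the Stokes system see Brown and Shen \cite{BS}. The additional point here is that the velocity alone controls two derivatives of the integrated pressure, locally and up to the boundary.
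\end{rem}

Section \ref{sec-pre} collects definitions and known results, and Section \ref{sec-heat} constructs the heat layer. Theorem \ref{thm-ex} is proved for the Stokes equations in Section \ref{sec-stokes}, and Theorem \ref{thm-est} in Section \ref{sec-est}. Section \ref{sec-ns} treats the Navier-Stokes equations and Corollary \ref{cor}. A lemma on the stationary system is proved in the Appendix.

\section{Preliminaries}\label{sec-pre}

We write $x=(x',x_n)$, $(\dv F)_i=\sum_j\pa_jF_{ij}$, $(\na u)_{ij}=\pa_ju_i$ and $H^\infty=\bigcap_mH^m$. The letter $c$ stands for positive constants that may change from line to line.

The radius $R$ is such that, in suitable Cartesian coordinates,
\[
B_{2R}\cap\Om=\{x\in B_{2R}:x_n>\gamma(x')\}
\]
with $\gamma$ smooth, and $B_\rho^+$ is a Lipschitz domain for $\rho\le R$. Then $d$ is comparable to $x_n-\gamma(x')$ on $B_R^+$. For $\rho_1<\rho_2\le R$ there is a smooth domain $D$ with $B^+_{\rho_1}\subset D\subset B^+_{\rho_2}$.

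\begin{defin}\label{def}
Let $u,F\in L^1(Q_R^+)$. We call $u$ a very weak solution of \eqref{eqF} and \eqref{noslip} in $Q_R^+$ if
\begin{equation}\label{vw}
\int_{Q_R^+}\big(u\cdot(\Phi_t+\De\Phi)+F:\na\Phi\big)=0,\qquad\int_{Q_R^+}u\cdot\na\Psi=0
\end{equation}
for all $\Phi,\Psi\in C_c^\infty(B_R\times(1-R^2,1))$ with $\dv\Phi=0$ in $\Om$ and $\Phi=0$ on $\pa\Om$. For \eqref{eq} we take $F=\kappa\,u\otimes u$.
\end{defin}

As in \cite{CLT2}, the function $\Psi$ need not vanish on $\pa\Om$. This expresses the normal part $u\cdot\nu=0$ of \eqref{noslip}, which the first identity does not detect.

We use the following classical results. For (1)--(3) see \cite[Chapters III and IV]{Galdi}, for (4) see \cite{Sol,GS}, and for (5) see \cite{Giga,Ukai,BM}.

\begin{prop}\label{known}
Let $D$ be a bounded smooth domain, $I$ a bounded open interval and $1<p<\infty$.
\begin{itemize}
\item[(1)] If $f\in H^1_0(D)$ has mean zero, there is $b\in H_0^2(D)$ with $\dv b=f$ and $\|b\|_{H^2}\le c\|f\|_{H^1}$.
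\item[(2)] For $f\in C_c^\infty(D)$, the problem $-\De\varphi+\na q=f$, $\dv\varphi=0$, $\varphi|_{\pa D}=0$ has a solution that is smooth on $\overline D$ and satisfies $\|\varphi\|_{H^1}+\|q\|_{L^2}\le c\|f\|_{H^{-1}}$.
\item[(3)] Let $w\in H^1(B_\rho^+)$ be a weak solution of $-\De w+\na q=f$, $\dv w=0$ that vanishes on $B_\rho\cap\pa\Om$. Then, for $r<\rho\le R$ and integers $m\ge0$,
\[
\|w\|_{H^{m+2}(B_r^+)}+\|\na q\|_{H^m(B_r^+)}\le c\big(\|w\|_{H^1(B_\rho^+)}+\|f\|_{H^m(B_\rho^+)}\big).
\]
\item[(4)] For $f\in C_c^\infty(D\times I)$, the solution of $\varphi_t-\De\varphi+\na q=f$, $\dv\varphi=0$ with zero initial and boundary data is smooth on $\overline{D\times I}$, and
\[
\|\varphi\|_{L^p(I;W^{2,p}(D))}+\|\na q\|_{L^p(D\times I)}\le c\|f\|_{L^p(D\times I)} .
\]
\item[(5)] The Stokes semigroup $e^{-tA}$ is analytic on $L^p_\sigma(\Om)$, and for $0<t\le T$
\[
\|e^{-tA}f\|_{L^p}+t^{1/2}\|\na e^{-tA}f\|_{L^p}\le c\|f\|_{L^p}.
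\]
\end{itemize}
\end{prop}

Let $\mathbb P$ be the Helmholtz projection in $\Om$. By regularity for the Neumann problem, it maps $H^\infty(\Om)$ into itself. Put
\[
\calE=C\big([0,T];L^2(\Om)\cap C_b(\overline\Om)\big),
\]
and note that $\|u\otimes v\|_\calE\le\|u\|_\calE\|v\|_\calE$.

\begin{lemm}\label{lem-T}
For $F\in\calE$ let $v=\calT F$ be the energy solution of \eqref{eqF} in $\Om\times(0,T)$ with zero initial and boundary data. Then
\[
\|v\|_\calE+\|\na v\|_{L^2(\Om\times(0,T))}\le c\|F\|_\calE .
\]
\end{lemm}

\begin{proof}
The bounds in $C([0,T];L^2)$ and $L^2(0,T;H_0^1)$ are the energy estimate. Next,
\[
v(t)=-\int_0^te^{-sA}\mathbb P\dv F(t-s)\,ds .
\]
Take $p=2n$. By Proposition \ref{known}(5) and duality, $e^{-sA}\mathbb P\dv$ maps $L^p$ into $L^p$ with norm at most $cs^{-1/2}$. By the semigroup property it maps $L^p$ into $W_0^{1,p}$ with norm at most $cs^{-1}$. The Gagliardo-Nirenberg inequality shows that it maps $L^p$ into $C_b(\overline\Om)$ with norm at most $cs^{-3/4}$. This is integrable in $s$, and $F\in C([0,T];L^p)$, so the lemma follows.
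\end{proof}

The next lemma extends Proposition \ref{known}(3) to very weak solutions. Its proof is in the Appendix.

\begin{lemm}\label{lem-steady}
Let $r<\rho\le R$, $w\in L^2(B_\rho^+)$ and $f\in H^m(B_\rho^+)$, $m\ge0$. Suppose that
\begin{equation}\label{vws}
\int_{B_\rho^+}(w\cdot\De\Phi+f\cdot\Phi)=0,\qquad\int_{B_\rho^+}w\cdot\na\Psi=0
\end{equation}
for all $\Phi,\Psi\in C_c^\infty(B_\rho)$ with $\dv\Phi=0$ in $\Om$ and $\Phi=0$ on $\pa\Om$. Then $-\De w+\na q=f$ for some $q$,
\[
\|w\|_{H^{m+2}(B_r^+)}+\|\na q\|_{H^m(B_r^+)}\le c\big(\|w\|_{L^2(B_\rho^+)}+\|f\|_{H^m(B_\rho^+)}\big),
\]
and $w=0$ on $B_r\cap\pa\Om$.
\end{lemm}

Finally, we compare distance weights with rearrangements.

\begin{lemm}\label{lem-rear}
Let $E=B_r^+$ or $E=Q_r^+$, and let $\alpha\ge0$ and $1\le p<\infty$. Then
\[
\int_0^\infty s^\alpha f_E^*(s)^p\,ds\le c\int_Ed^\alpha|f|^p .
\]
\end{lemm}

\begin{proof}
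Let $E_\lambda=\{|f|>\lambda\}\cap E$. Since $|\{d<s\}\cap E|\le cs$, we have $d\ge|E_\lambda|/(2c)$ on at least half of $E_\lambda$. Hence $|E_\lambda|^{1+\alpha}\le c\int_{E_\lambda}d^\alpha$. Insert this into the identity
\begin{equation}\label{cake}
\int_0^\infty s^\alpha f_E^*(s)^p\,ds=\frac p{1+\alpha}\int_0^\infty\lambda^{p-1}|E_\lambda|^{1+\alpha}\,d\lambda
\end{equation}
and use Fubini's theorem.
\end{proof}

\section{Heat equation with lacunary boundary data in a half-line}\label{sec-heat}

We construct a small continuous solution of the heat equation in $z>0$ whose derivative has a prescribed size on each scale $z\approx K^{-j}$.

\begin{prop}\label{prop-layer}
There are an integer $K\ge5$ and constants $c_0,c>0$ with the following property. Let $\ep>0$, and let $(a_j)_{j\ge1}\in\ell^2$ be a positive sequence with
\begin{equation}\label{slow}
\tfrac12\le a_{j+1}/a_j\le2 .
\end{equation}
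Then there are real functions $h_k^m(z,t)$ on $[0,\infty)\times\R$, for $k=0,1,2$ and $m\ge1$, smooth and with bounded derivatives, such that
\begin{equation}\label{hk}
\pa_th_k^m=\pa_z^2h_k^m,\qquad\pa_zh_1^m=-h_0^m,\qquad\pa_zh_2^m=-h_1^m,\qquad|h_k^m|\le c\,2^{-m}\ep .
\end{equation}
Put $h_k=\sum_mh_k^m$. Then $\pa_zh_0$ is continuous for $z>0$, and for almost every $t$ there is $J(t)$ such that the sets
\[
Z_j(t)=\big\{z\in[K^{-j},6K^{-j}]:\ |\pa_zh_0(z,t)|\ge c_0a_jK^j\big\}
\]
satisfy $|Z_j(t)|\ge K^{-j}$ for all $j\ge J(t)$.
\end{prop}

\begin{proof}
All constants in this proof are absolute. In particular they do not depend on the integer $K\ge5$, which is fixed at the end. Let $\lambda_j=K^{2j}$.

\smallskip\noindent
\emph{Step 1: the boundary data.} Choose $N_1<N_2<\cdots$ with $\sum_{j\ge N_m}a_j^2\le8^{-m}\ep^2$, and let $\calJ_m=\{j:N_m\le j<N_{m+1}\}$. For $j\in\calJ_m$ put
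\[
\alpha_j=\frac{2^ma_j}\ep,\qquad\Pi_j(t)=\prod_{N_m\le l<j}(1+i\alpha_l\cos\lambda_lt),\qquad r_j=\re\Pi_j .
\]
Then $\sum_{j\ge N_1}\alpha_j^2\le1$. Hence any product of distinct factors $1+i\alpha_l\cos\lambda_lt$ has modulus at most $e^{1/2}<2$. Telescoping gives
\begin{equation}\label{block}
\Big|\sum_{j\in\calJ_m}a_jr_j(t)\cos\lambda_jt\Big|
=2^{-m}\ep\,\Big|\im\prod_{l\in\calJ_m}(1+i\alpha_l\cos\lambda_lt)\Big|\le2^{1-m}\ep .
\end{equation}
A lacunary series with square summable coefficients converges almost everywhere \cite[Chapter V, \S6]{Zyg}. Let $t$ be a point where $\sum_l\alpha_l\cos\lambda_lt$ converges. Since $|\log(1+ix)-ix|\le x^2/2$ for real $x$, the Cauchy criterion shows that $\Pi_j(t)\to1$ as $j\to\infty$. Thus
\begin{equation}\label{rj}
r_j(t)\to1\quad\text{for almost every }t.
\end{equation}

\smallskip\noindent
\emph{Step 2: the layers.} Write $r_j(t)=\sum_\mu r_{j,\mu}e^{i\mu t}$. This trigonometric polynomial has degree at most $\sum_{l<j}\lambda_l\le2K^{-2}\lambda_j$. For $k=-1,0,1,2$ define
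\[
\sigma_k(\tau,z)=(\sqrt{i\tau})^{-k}e^{-z\sqrt{i\tau}},\qquad
h_{k,j}(z,t)=a_j\re\sum_\mu r_{j,\mu}\,\sigma_k(\lambda_j+\mu,z)\,e^{i(\lambda_j+\mu)t},
\]
where $\sqrt{i\tau}=e^{i\pi/4}\sqrt\tau$ for $\re\tau>0$. Each $h_{k,j}$ solves the heat equation, $\pa_zh_{k+1,j}=-h_{k,j}$, and $h_{0,j}(0,t)=a_jr_j(t)\cos\lambda_jt$.

On the complex disc $|\tau-\lambda_j|\le\lambda_j/2$ we have $\re\sqrt{i\tau}\ge K^j/3$, and so $|\sigma_k(\tau,z)|\le2K^{-kj}e^{-K^jz/3}$. Taylor's formula gives
\[
\sum_\mu r_{j,\mu}\,\sigma_k(\lambda_j+\mu,z)e^{i\mu t}=\sum_{l\ge0}\frac{\pa_\tau^l\sigma_k(\lambda_j,z)}{l!}\,(-i\pa_t)^lr_j(t).
\]
By Cauchy's estimates and Bernstein's inequality, the $l$-th term on the right has modulus at most $4K^{-kj}e^{-K^jz/3}(4K^{-2})^l$. Therefore
\begin{align}
|h_{k,j}(z,t)|&\le c\,a_jK^{-kj}e^{-K^jz/3},\label{size}\\
\big|h_{k,j}(z,t)-a_jr_j(t)\re\big(\sigma_k(\lambda_j,z)e^{i\lambda_jt}\big)\big|&\le c\,K^{-2}a_jK^{-kj}.\label{main}
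\end{align}

Set $h_k^m=\sum_{j\in\calJ_m}h_{k,j}$. The identities in \eqref{hk} are clear. For $k=1,2$ the bound in \eqref{hk} follows from \eqref{size}, because $a_j\le2^{-m}\ep$ on $\calJ_m$. For $k=0$ it follows from \eqref{block} and the formula
\[
h_0^m(z,t)=\int_0^\infty\frac z{2\sqrt\pi\,s^{3/2}}\,e^{-\frac{z^2}{4s}}\,h_0^m(0,t-s)\,ds,
\]
which holds for each exponential and whose kernel has integral one.

\smallskip\noindent
\emph{Step 3: the lower bound.} By \eqref{size}, the series $-\pa_zh_0=\sum_{l\ge N_1}h_{-1,l}$ converges locally uniformly in $z>0$. Let $j\ge N_1$ and $z=K^{-j}y$ with $1\le y\le6$. From \eqref{slow} and \eqref{size},
\[
\sum_{l\ne j}|h_{-1,l}(z,t)|\le c\,a_jK^j\sum_{l\ge1}\Big((2/K)^l+(2K)^le^{-K^l/3}\Big)\le\frac cK\,a_jK^j .
\]
Together with \eqref{main} this yields
\[
\Big|\frac{\pa_zh_0(z,t)}{a_jK^j}+r_j(t)\,e^{-y/\sqrt2}\cos\Big(\lambda_jt+\frac\pi4-\frac y{\sqrt2}\Big)\Big|\le\frac cK .
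\]
Since $5/\sqrt2>\pi$, the cosine has modulus at least $\frac12$ on a set of $y\in[1,6]$ of measure at least $1$. Also $e^{-y/\sqrt2}\ge e^{-5}$. By \eqref{rj}, for almost every $t$ we have $r_j(t)\ge\frac12$ for all large $j$. It remains to take $c_0=e^{-5}/8$ and to fix $K$ with $c/K\le c_0$.
\end{proof}

\section{Proof of Theorem \ref{thm-ex} for Stokes equations}\label{sec-stokes}

The singular part of the solution is explicit, and it is the same for both values of $\kappa$.

\begin{prop}\label{prop-W}
Let $T,\ep,\psi,\omega$ be as in Theorem \ref{thm-ex}. There are $g\in C([0,T])$, a vector field $W\in\calE$ and a matrix field $M\in\calE$ with the following properties.
\begin{itemize}
\item[(1)] $\|W\|_\calE+\|M\|_\calE\le c\ep$, where $c=c(\Om,\psi,T)$. Also $W|_{t=0}=0$, and $W=g\psi\nu$ on $\pa\Om$.
\item[(2)] $W$ solves \eqref{eqF} with $F=-M$ in the sense of distributions in $\Om\times(0,T)$. It is a very weak solution of this system with \eqref{noslip} in $Q_R^+$ whenever $B_R\cap\supp\psi=\emptyset$.
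\item[(3)] For every $v\in L^2(0,T;H^1(\Om))$, the field $u=W+v$ has property (2) of Theorem \ref{thm-ex}.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the amplitudes.} Let $K$ be as in Proposition \ref{prop-layer}, and let $\beta_j=K^{-j}\omega(K^{-j-1})$. Since $\omega$ is nonincreasing, \eqref{omega} gives $(\beta_j)\in\ell^2$. Choose a positive sequence $(\beta_j')\in\ell^2$ with $\beta'_j/\beta_j\to\infty$, and put $a_j=\sum_{l\ge1}2^{-|j-l|}\beta'_l$. Then $(a_j)\in\ell^2$, \eqref{slow} holds, and
\begin{equation}\label{ab}
a_j/\beta_j\to\infty .
\end{equation}
Let $h_0,h_1,h_2$ be given by Proposition \ref{prop-layer}, and let $G_k(t)=h_k(0,t)$.

\smallskip\noindent
\emph{Step 2: the spatial profiles.} Fix $d_0>0$ such that $(y,z)\mapsto y+z\nu(y)$ is a diffeomorphism from $\pa\Om\times[0,d_0]$ onto $\{x\in\overline\Om:d\le d_0\}$. Fix $\theta\in C_c^\infty([0,d_0))$ equal to $1$ near $0$. We extend a tangential field $b\in H^\infty(\pa\Om)$ by $b(y+z\nu(y))=\theta(z)b(y)$, and by zero where $d\ge d_0$. Then
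\[
S[b]=b\otimes\na d-\na d\otimes b
\]
is skew-symmetric, belongs to $H^\infty(\Om)$, and satisfies $S[b]\na d=b$.

Let $\phi_0$ be harmonic in $\Om$ with $\pa_\nu\phi_0=\psi$ and $\na\phi_0\in H^\infty(\Om)$. It exists because $\int\psi=0$; in the half-space its tangential Fourier transform is $-|\xi|^{-1}e^{-x_n|\xi|}\hat\psi(\xi)$. Define successively
\begin{gather*}
b_0=\na\phi_0|_{\pa\Om}-\psi\nu,\qquad S_0=S[b_0],\qquad\na\phi_1=\dv S_0-\mathbb P\dv S_0,\\
b_1=(\mathbb P\dv S_0)|_{\pa\Om},\qquad S_1=S[b_1].
\end{gather*}
The fields $b_0$ and $b_1$ are tangential, and all these fields belong to $H^\infty$. The function $\phi_1$ is harmonic because $\dv\dv S_0=0$.

The field $b_0$ does not vanish identically on any nonempty open subset of $\pa\Om\setminus\supp\psi$. Otherwise $\na\phi_0$ would vanish on a piece of the boundary, and $\phi_0$ could be extended across that piece by a constant as a harmonic function. By analyticity $\phi_0$ would be constant, contrary to $\psi\not\equiv0$.

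\smallskip\noindent
\emph{Step 3: the fields $W$ and $M$.} Below, $h_k$ stands for $h_k(d(x),t)$. Put
\[
S=h_1S_0+(h_2-G_2)S_1,\qquad W=t\,\big(G_0\na\phi_0-G_1\na\phi_1+\dv S\big),\qquad M=(\pa_t-\De)(tS).
\]
We first compute with each $h_k$ replaced by the smooth partial sum $\sum_{m\le N}h_k^m$. Since $S$ is skew-symmetric and $\phi_0,\phi_1$ are harmonic,
\begin{equation}\label{Weq}
\dv W=0,\qquad W_t-\De W-\na\pa_t\big(tG_0\phi_0-tG_1\phi_1\big)=\dv M .
\end{equation}
By \eqref{hk}, which also gives $G_2'=G_0$, and by $|\na d|=1$,
\begin{align}
W&=t\,\big[G_0\na\phi_0-h_0b_0+h_1(\dv S_0-b_1)-G_1\na\phi_1+(h_2-G_2)\dv S_1\big],\label{W}\\
M&=S+t\sum_{k=0}^1\big[h_k(\De d+2\na d\cdot\na)S_k-h_{k+1}\De S_k\big]-t\,\big(G_0S_1-G_2\De S_1\big).\label{M}
\end{align}
On $\pa\Om$ we have $h_k=G_k$ and $\dv S_0-b_1=\na\phi_1$. Hence $W=tG_0\psi\nu$ there.

No derivative of any $h_k$ or $G_k$ occurs in \eqref{W} or \eqref{M}. By the bound in \eqref{hk}, both expressions converge in $\calE$ as $N\to\infty$, and their norms are at most $c\ep$. This proves (1) with $g=tG_0$. Passing to the limit in the weak forms of \eqref{Weq} proves (2).

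\smallskip\noindent
\emph{Step 4: the gradient.} Let $u=W+v$. Since $\pa_zh_1$ and $\pa_zh_2$ are bounded, \eqref{W} gives
\begin{equation}\label{grad}
\na u=-t\,\pa_zh_0(d,t)\,b_0\otimes\na d+\mathcal R,\qquad\mathcal R\in L^2(\Om\times(0,T)).
\end{equation}
Let $E$ be as in Theorem \ref{thm-ex}. By Step 2 there are $\delta>0$ and a nonempty open set $\Gamma\subset\pa\Om$ such that, for $y\in\Gamma$ and $0<z<\delta$, the point $y+z\nu(y)$ lies in $E$ and $|b_0|\ge\delta$ at this point.

Fix $t>0$ such that $J(t)$ exists and $\mathcal R(\cdot,t)\in L^2(\Om)$. For large $j$ the set
\[
\{y+z\nu(y):y\in\Gamma,\ z\in Z_j(t)\}
\]
has measure at least $2c_1K^{-j}$, where $c_1=|\Gamma|/4$. On this set the first term in \eqref{grad} has modulus at least $2c_2ta_jK^j$, where $c_2=c_0\delta/2$. By Chebyshev's inequality, the set where $|\mathcal R(\cdot,t)|>c_2ta_jK^j$ has measure $O(a_j^{-2}K^{-2j})$. This is $o(K^{-j})$, because $a_j\ge2^{1-j}a_1$ and $K\ge5$. Hence
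\begin{equation}\label{level}
\big|\{x\in E:|\na u(x,t)|\ge c_2t\,a_jK^j\}\big|\ge c_1K^{-j}\quad\text{for all large }j .
\end{equation}

Fix an integer $l\ge0$ with $c_1K^l>1$. Let $K^{-j-1}<s\le K^{-j}$ with $j$ large. Using \eqref{level} with $j-l$ in place of $j$, and then \eqref{slow}, we get
\[
(\na u(\cdot,t))_E^*(s)\ge c_2t\,(2K)^{-l}a_jK^j,\qquad\text{while}\qquad\omega(s)\le\beta_jK^j .
\]
The first limit in \eqref{blow} now follows from \eqref{ab}.

Finally, take $t_1<t_2$ in $I$. By \eqref{level} and Fatou's lemma, the subset of $E\times I$ where $|\na u|\ge c_2t_1a_jK^j$ has measure at least $\frac12c_1(t_2-t_1)K^{-j}$ for large $j$. The same argument then gives the second limit.
\end{proof}

Let $\kappa=0$ and $u=W+\calT M$. By Lemma \ref{lem-T} and Proposition \ref{prop-W}, $u$ solves the Stokes equations and has all the properties stated in Theorem \ref{thm-ex}, with $|u|\le c\ep$. Since $\ep$ is arbitrary, the theorem is proved in this case. \qed

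\section{Proof of Theorem \ref{thm-est}}\label{sec-est}

Multiplying a solenoidal test field by a cut-off function destroys the divergence condition and brings in the pressure. We localize instead with the operator
\[
L_XV=X\cdot\na V-V\cdot\na X+(\dv X)V,
\]
where $X$ is smooth and tangent to $\pa\Om$. If $\dv V=0$, then $L_XV=\dv(V\otimes X-X\otimes V)$ is solenoidal. If $V=0$ on $\pa\Om$, then $L_XV=0$ on $\pa\Om$. Moreover, $L_XV$ is supported in $\supp X$. For smooth $V$ and $P$ the product rule gives
\begin{equation}\label{comm}
-\De L_XV+\na(X\cdot\na P)=L_X(-\De V+\na P)+\mathcal C(V,P),
\end{equation}
where
\begin{equation}\label{commbd}
|\mathcal C(V,P)|\le c\big(|V|+|\na V|+|\na^2V|+|\na P|\big).
\end{equation}

\subsection{Tangential derivatives}\label{sec-tang}
After multiplying $X$ by a cut-off function equal to $1$ on $B_r$, we may assume that $X\in C_c^\infty(B_\rho)$ with $r<\rho<R$. Let $D$ be a smooth domain with $B_\rho^+\subset D\subset B_R^+$, and let $I=(1-R^2,1)$. Let $\eta(t)$ be smooth, zero near $1-R^2$, and equal to $1$ for $t\ge1-r^2$.

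Let $f\in C_c^\infty(D\times I)$. Proposition \ref{known}(4), with time reversed and exponent $p'=p/(p-1)$, gives a smooth solution of
\[
-\varphi_t-\De\varphi+\na q=f,\qquad\dv\varphi=0,\qquad\varphi|_{\pa D}=0,\qquad\varphi|_{t=1}=0 .
\]
Both $\varphi$ and $\na q$ vanish near $t=1$. Hence $\Phi=\eta L_X\varphi$ and $\Psi=\eta X\cdot\na q$, extended smoothly across $\pa\Om$, are admissible in \eqref{vw}. By \eqref{comm},
\[
-\Phi_t-\De\Phi+\na\Psi=\eta L_Xf+\eta\,\mathcal C(\varphi,q)-\eta'L_X\varphi .
\]
Thus \eqref{vw} yields
\[
\int\eta u\cdot L_Xf=\int F:\na\Phi-\int u\cdot\big(\eta\,\mathcal C(\varphi,q)-\eta'L_X\varphi\big).
\]
The right-hand side involves only $\varphi$, $\na\varphi$, $\na^2\varphi$ and $\na q$. Its modulus is therefore at most
\[
c\big(\|u\|_{L^p(Q_R^+)}+\|F\|_{L^p(Q_R^+)}\big)\|f\|_{L^{p'}(D\times I)} .
\]
The formal adjoint of $L_X$ is $-X\cdot\na$ plus multiplication by a bounded matrix. So \eqref{tang} follows by duality. \qed

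\subsection{The weighted Caccioppoli inequality}

\emph{Step 1: reduction to smooth solutions with $F=0$.} Take $\rho$, $D$ and $I$ as above. Let $v$ be the energy solution of \eqref{eqF} in $D\times I$ with zero initial and boundary data. Then $\|v\|_{L^2(I;H^1(D))}\le c\|F\|_{L^2(Q_R^+)}$, and $u-v$ is a very weak solution in $Q_\rho^+$ with $F=0$. After decreasing $R$, we may thus assume that $F=0$.

Let $u_\delta$ be the convolution of $u$ in time with a mollifier supported in $(0,\delta)$. Let $t\in[1-R^2+\delta,1]$ and $l\ge0$. Then $w=\pa_t^lu_\delta(\cdot,t)$ satisfies \eqref{vws} in $B_R^+$ with $f=-\pa_t^{l+1}u_\delta(\cdot,t)$. By Lemma \ref{lem-steady} and induction on $m$, every $\pa_t^lu_\delta$ is bounded in time with values in $H^{2m}(B_\rho^+)$, for all $m$ and all $\rho<R$. So for fixed $\rho\in(r,R)$ and small $\delta$, the field $u_\delta$ and its pressure are smooth on $\overline{Q_\rho^+}$, and $u_\delta$ vanishes on $\pa\Om$.

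Since $u_\delta\to u$ in $L^2(Q_\rho^+)$, and the left-hand side of \eqref{wcacc} is lower semicontinuous, it suffices to prove \eqref{wcacc} for solutions $(u,\pi)$ that are smooth on $\overline{Q_R^+}$. Note that then $\De\pi=0$.

\smallskip\noindent
\emph{Step 2: the integrated pressure.} Write $\|u\|=\|u\|_{L^2(Q_R^+)}$ and fix $r<r_1<r_2<R$. Let $\eta(t)$ be smooth, with $\eta=0$ for $t\le1-r_2^2$ and $\eta=1$ for $t\ge1-r_1^2$. Define
\[
V=\int_{1-R^2}^t\eta u\,ds,\qquad P=\int_{1-R^2}^t\eta\pi\,ds,\qquad U=\int_{1-R^2}^t\eta'u\,ds .
\]
At each time these satisfy the stationary system
\[
-\De V+\na P=U-\eta u,\qquad\dv V=0,\qquad V=0\ \text{ on }B_R\cap\pa\Om .
\]
The field $U$ satisfies the analogous system with $\eta'$ in place of $\eta$. We apply Lemma \ref{lem-steady} to both and integrate in time. This gives
\begin{equation}\label{first}
\sum_{k=0}^2\big(\|\na^kV\|_{L^2(Q^+_{r_2})}+\|\na^kU\|_{L^2(Q^+_{r_2})}\big)+\|\na P\|_{L^2(Q^+_{r_2})}\le c\|u\| .
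\end{equation}

Let $X$ be one of the tangent fields $X_i=e_i+(\pa_i\gamma)e_n$, $1\le i\le n-1$. By \eqref{comm}, the pair $(L_XV,X\cdot\na P)$ solves the stationary Stokes system with the no-slip condition and with the force
\[
L_XU-\eta L_Xu+\mathcal C(V,P).
\]
By \eqref{first}, \eqref{commbd} and \eqref{tang} with $p=2$, the norm of this force in $L^2(Q_{r_2}^+)$ is at most $c\|u\|$. Another application of Lemma \ref{lem-steady} gives $\|\na(X_i\cdot\na P)\|_{L^2(Q^+_{r_1})}\le c\|u\|$. By \eqref{first}, the same bound holds for $(\na^2P)X_i$.

Consider the symmetric matrix $\na^2P$ in an orthonormal frame whose first $n-1$ vectors span the same space as $X_1,\dots,X_{n-1}$. We have bounded every entry except the last diagonal one, and that entry is determined by $\De P=0$. Hence
\begin{equation}\label{second}
\|\na P\|_{L^2(Q^+_{r_1})}+\|\na^2P\|_{L^2(Q^+_{r_1})}\le c\|u\| .
\end{equation}

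\smallskip\noindent
\emph{Step 3: the caloric part.} In $Q_{r_1}^+$ we have $P_t=\pi$ and $\De P=0$. So $H=u+\na P$ solves the heat equation there, and
\[
(\De-\pa_t)|H|^2=2|\na H|^2\ \text{ in }Q^+_{r_1},\qquad H=\na P\ \text{ on }\Sigma:=(B_{r_1}\cap\pa\Om)\times(1-r_1^2,1).
\]
Let $\chi\ge0$ be smooth, equal to $1$ on $Q_r^+$, and compactly supported in $B_{r_1}\times(1-r_1^2,1]$. We multiply the last equation by $\zeta=(x_n-\gamma(x'))\chi$ and integrate by parts. Since $\zeta=0$ on $\Sigma$, and the term at $t=1$ has a favorable sign,
\[
2\int_{Q^+_{r_1}}\zeta|\na H|^2\le\int_{Q^+_{r_1}}|H|^2(\zeta_t+\De\zeta)+\int_\Sigma|\na P|^2\,\pa_\nu\zeta .
\]
By \eqref{second} and the trace inequality, the right-hand side is at most $c\|u\|^2$. Since $\na u=\na H-\na^2P$, this and \eqref{second} prove \eqref{wcacc}. The two Lorentz estimates follow from Lemma \ref{lem-rear} with $\alpha=1$ and $p=2$. \qed

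\section{Proofs of Theorem \ref{thm-ex} for Navier-Stokes equations and of Corollary \ref{cor}}\label{sec-ns}

\subsection{Proof of Theorem \ref{thm-ex} for Navier-Stokes equations}
Let $W$ and $M$ be given by Proposition \ref{prop-W} with $\ep\le1$. Consider the map
\[
\mathcal K(v)=\calT\big(M+(W+v)\otimes(W+v)\big)
\]
on the ball $\|v\|_\calE\le\ep^{1/2}$. By Lemma \ref{lem-T}, for $v$ and $\tilde v$ in this ball,
\[
\|\mathcal K(v)\|_\calE\le c\ep,\qquad\|\mathcal K(v)-\mathcal K(\tilde v)\|_\calE\le c\ep^{1/2}\|v-\tilde v\|_\calE,
\]
with $c$ independent of $\ep$. For small $\ep$ the map $\mathcal K$ is a contraction of the ball into itself. Its fixed point $v$ belongs to $L^2(0,T;H_0^1(\Om))$, again by Lemma \ref{lem-T}.

The field $u=W+v$ solves \eqref{eqF} with $F=u\otimes u$, and $\|u\|_\calE\le c\ep$. The remaining assertions follow from Proposition \ref{prop-W}. \qed

\subsection{Proof of Corollary \ref{cor}}
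Whenever Theorem \ref{thm-ex} is used below, we take $\supp\psi$ disjoint from $B_R$, so that the solution belongs to $\mathcal U$.

\smallskip
(1) Put $\vartheta_k=2^{-k}\Theta(2^k)$ for $k\ge0$. Since $\Theta$ is monotone, the integral condition is equivalent to $(\vartheta_k)\in\ell^2$. For a function $f$ on a set of finite measure put $\mu_k(f)=2^k|\{|f|>2^k\}|$. By \eqref{cake}, $f\in L^{1,2}$ if and only if $(\mu_k(f))_{k\ge0}\in\ell^2$.

Suppose that $(\vartheta_k)\in\ell^2$ and $u\in\mathcal U$. Theorem \ref{thm-est} and the Cauchy-Schwarz inequality give
\[
\int_{Q_r^+}\Theta(|\na u|)\le\Theta(1)|Q_r^+|+2\sum_{k\ge0}\vartheta_{k+1}\,\mu_k\big(\na u|_{Q_r^+}\big)<\infty .
\]

Suppose that $(\vartheta_k)\notin\ell^2$. There is a positive sequence $(s_k)\in\ell^2$ with $\sum s_k\vartheta_k=\infty$, and we normalize it by $\sum2^{-k}s_k=1$. Let $\omega$ be the nonincreasing function on $(0,1)$ that equals $2^k$ on an interval of length $2^{-k}s_k$. The sequence $\mu_k(\omega)=\sum_{l>k}2^{k-l}s_l$ is square summable, so \eqref{omega} holds. Also $\int_0^\delta\Theta(\omega(s))\,ds=\infty$ for every $\delta>0$. The solution given by Theorem \ref{thm-ex} satisfies $(\na u)^*_{Q_r^+}\ge\omega$ near $0$. Hence $\Theta(|\na u|)\notin L^1(Q_r^+)$.

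\smallskip
(2) Suppose that the stated condition fails. Take $\omega(s)=s^{-1}\log^{-\beta}(e/s)$, with $\beta=1$ if $\alpha<p-1$, and with $\beta=1/p$ if $\alpha=p-1$ and $p<2$. Then $\omega$ is nonincreasing and satisfies \eqref{omega}, while $s^\alpha\omega(s)^p$ is not integrable at $0$. Theorem \ref{thm-ex} and Lemma \ref{lem-rear} give $u\in\mathcal U$ with $d^\alpha|\na u|^p\notin L^1(Q_r^+)$.

Conversely, let $u\in\mathcal U$. If $p<2$ and $\alpha>p-1$, then by H\"older's inequality and \eqref{wcacc},
\[
\int_{Q_r^+}d^\alpha|\na u|^p\le\Big(\int_{Q_r^+}d\,|\na u|^2\Big)^{\frac p2}\Big(\int_{Q_r^+}d^{\frac{2\alpha-p}{2-p}}\Big)^{1-\frac p2}<\infty .
\]
If $p\ge2$ and $\alpha\ge p-1$, the claim follows from \eqref{wcacc} once we know that $d\,|\na u|$ is bounded on $Q_r^+$. This is Serrin's interior estimate \cite{Serrin}, and we recall the argument.

Let $(x,t)\in Q_r^+$. Take $\rho\le1$ to be a small fixed multiple of $d(x)$, so that $w(y,s)=u(x+\rho y,t+\rho^2s)$ is defined for $|y|<1$ and $-1<s<0$. It solves \eqref{eqF} with the uniformly bounded tensor $F=\kappa\rho\,w\otimes w$. The proof in Section \ref{sec-tang}, with $D$ the unit ball and $X$ any compactly supported field, bounds $\na w$ in $L^{n+3}$ on a smaller cylinder. The vorticity $\na w-(\na w)^T$ solves a heat equation whose right-hand side consists of first derivatives of $\kappa\rho\,w\cdot\na w\in L^{n+3}$, so it is H\"older continuous. Its divergence is $\De w$, and the Schauder estimate at each time bounds $\na w$ on a still smaller cylinder. All these bounds depend only on $n$ and $\|u\|_{L^\infty}$. Hence $|\na u|\le c/d$ on $Q_r^+$. \qed

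\appendix
\section{Proof of Lemma \ref{lem-steady}}

\emph{Step 1: test fields of class $H^2$.} We claim that the first identity in \eqref{vws} holds for every solenoidal $\Phi\in H^2(\Om)\cap H_0^1(\Om)$ supported in a compact subset of $B_\rho$. It suffices to approximate $\Phi$ in $H^2$ by solenoidal fields that are smooth on $\overline\Om$, vanish on $\pa\Om$, and are supported near $\supp\Phi$.

The transformation
\[
\Phi\mapsto(\Phi',\Phi_n-\na'\gamma\cdot\Phi')(x',x_n+\gamma(x'))
\]
and its inverse preserve smoothness, $H^2$ convergence, zero divergence and zero trace. So we may assume that the boundary is $\{x_n=0\}$. After mollifying in $x'$, we may also assume that all tangential derivatives of $\Phi$ belong to $H^2$.

Let $\theta(x_n)$ be a cut-off function with small support that equals $1$ near $0$, and put
\[
Y=\theta(x_n)\int_0^{x_n}(x_n-s)\,\pa_n\Phi'(x',s)\,ds .
\]
The field $\Phi-(\pa_nY,-\dv'Y)$ is solenoidal, belongs to $H^2$ and vanishes near $\{x_n=0\}$. It is therefore approximated by its mollifications. Next define $Y_\delta$ by replacing $\pa_n\Phi'$, in the formula for $Y$, with a mollification in $x_n$ of its even extension. Then $Y_\delta$ is smooth, $Y_\delta=\pa_nY_\delta=0$ on $\{x_n=0\}$, and $Y_\delta\to Y$ in $H^3$. So the fields $(\pa_nY_\delta,-\dv'Y_\delta)$ approximate $(\pa_nY,-\dv'Y)$ in the required way. This proves the claim.

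\smallskip\noindent
\emph{Step 2: duality.} Fix $r<r_1<r_2<r_3<\rho$, a function $\chi\in C_c^\infty(B_{r_2})$ equal to $1$ on $B_{r_1}$, and a smooth domain $D$ with $B_{r_2}^+\subset D\subset B_{r_3}^+$. For $\xi\in C_c^\infty(D;\R^n)$ let $(\varphi,q)$ be the solution in Proposition \ref{known}(2) with force $\xi$.

The function $\varphi\cdot\na\chi=\dv(\chi\varphi)$ belongs to $H_0^1(D)$ and has mean zero. By Proposition \ref{known}(1) it equals $\dv b$, where $b\in H_0^2(D)$ and $\|b\|_{H^2}\le c\|\varphi\|_{H^1}$. By Step 1 we may use $\Phi=\chi\varphi-b$, extended by zero, in \eqref{vws}. We have
\[
\chi\xi=-\De\Phi+\na(\chi q)+e,\qquad e=-\De b+2\na\chi\cdot\na\varphi+\varphi\De\chi-q\na\chi,
\]
and $\|\Phi\|_{L^2}+\|e\|_{L^2}\le c\|\xi\|_{H^{-1}(D)}$. Taking $\Psi=\chi q$ in \eqref{vws}, we obtain
\[
\Big|\int_D\chi w\cdot\xi\Big|=\Big|\int_D(f\cdot\Phi+w\cdot e)\Big|\le c\big(\|w\|_{L^2(B_\rho^+)}+\|f\|_{L^2(B_\rho^+)}\big)\|\xi\|_{H^{-1}(D)} .
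\]
Hence $\chi w\in H_0^1(D)$, with the corresponding bound. Thus $w$ is a weak solution in $B_{r_1}^+$ that vanishes on $B_{r_1}\cap\pa\Om$, and Proposition \ref{known}(3) gives the stated estimate. \qed

\end{document}
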